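\documentclass[10pt,a4paper]{article}

\usepackage{fullpage,enumerate}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}

\title{\textbf{Optimal stress tensor bounds on quantum fields}}
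\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

A stress tensor bound estimates a smeared quantum field by a local average $T$ of the stress tensor, $\omega(\phi(f)^2)\le C(\omega(T)+c)$, uniformly in the Hadamard state $\omega$. Sanders proved that such constants exist for the massive, minimally coupled free scalar field, when $T$ is an energy density whose weight equals one on the support of the test function $f$. We determine all pairs $(C,c)$ for which the bound holds. We allow any globally hyperbolic spacetime, any mass and curvature coupling, any smooth compactly supported smearing of the stress tensor and any real compactly supported distribution $f$. The least $C$ is the constant in the corresponding inequality for classical solutions. The least $c$ exceeds the optimal constant of the quantum energy inequality by an explicit integral of classical quantities. At minimal coupling it follows that $f$ may be supported anywhere in the domain of dependence of the averaging region, and that for a massless field and a connected region the bound then holds exactly when $\int f=0$. For a massive, non-minimally coupled field in Minkowski space, a bound by an averaged energy density exists if and only if $\xi<\frac14$.

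\section{Introduction}\label{sec:intro}

Smeared bosonic fields are unbounded operators. In Minkowski space one controls them by $H$-bounds, which dominate the fields by powers of the Hamiltonian \cite{FH1981}. A general curved spacetime has no Hamiltonian, and Sanders \cite{San2024} proposed to use a local average of the energy density in its place. His main result concerns the massive, minimally coupled free scalar field on a globally hyperbolic spacetime $M$. Let $t^\mu$ be a timelike vector field, let $f,F$ be real test functions with $F\equiv1$ on $\supp f$ and let $T=T^{\mathrm{ren}}_{\mu\nu}(t^\mu t^\nu F^2)$. Then there are $c,C>0$ such that
\begin{align}
\omega(\phi(f)^2)&\le C(\omega(T)+c)\label{eq:bound}
\end{align}
for all Hadamard states $\omega$. The case $f=0$ is a quantum energy inequality (QEI), cf. \cite{Few2000,FS2008}.

The proof in \cite{San2024} extracts $\phi(f)^2$ from the mass term of the energy density. It therefore needs a positive mass, it needs $f$ to be supported where the energy density is averaged, and its constants depend on several auxiliary choices. The massless case is left open there.

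In this paper we find the necessary and sufficient condition for (\ref{eq:bound}). We allow any mass $m\ge0$, any curvature coupling $\xi$, any real test tensor $h$ in $T=T^{\mathrm{ren}}_{\mu\nu}(h^{\mu\nu})$ and any real compactly supported distribution $f$ for which the left-hand side is finite. Write the smeared classical stress tensor as $Q[\varphi]=\int\varphi\,q\varphi$ with a formally self-adjoint differential operator $q$, and let $E$ be the advanced-minus-retarded fundamental solution. If $Q$ is negative on some solution, then (\ref{eq:bound}) fails. Otherwise we define
\begin{align}
C_f&:=\sup_\varphi\frac{\varphi(f)^2}{Q[\varphi]}\,,&
C_f(s)&:=\sup_\varphi\frac{\varphi(f)^2}{Q[\varphi]+s^{-2}Q[Eq\varphi]}\quad(s>0)\,,\label{eq:Cf}
\end{align}
where $\varphi$ ranges over the real smooth solutions and $0/0:=0$. Our main result, Theorem \ref{thm:main}, states that (\ref{eq:bound}) holds for all Hadamard states if and only if
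\begin{align}
C\ge C_f\qquad\mathrm{and}\qquad
c\ge c_0+\frac1\pi\int_0^\infty\log\frac{C}{C-C_f+C_f(s)}\,\dd s\,.\label{eq:optimal}
\end{align}
Here $-c_0$ is the infimum of $\omega(T)$. The lower bound on $c$ is finite for all $C\ge C_f$, including the endpoint. For a test function $f$ with $C_f<\infty$ we obtain in particular
\begin{align}
\omega(\phi(f)^2)&\le C_f(\omega(T)+c_0)+\sqrt{C_f\,Q[Ef]}\,.\label{eq:explicit}
\end{align}

The existence of a stress tensor bound is thus a question about the classical wave equation. For the minimally coupled field and $h^{\mu\nu}=\rho t^\mu t^\nu$ with $\rho\ge0$ we show that $f$ may be supported anywhere in the domain of dependence of $\{\rho>0\}$, and that for a natural class of weights no larger region will do. For $m=0$ the literal analogue of the theorem in \cite{San2024} is false, and for connected regions the additional condition $\int f=0$ is necessary and sufficient. Finally, a massive field in Minkowski space admits a bound by some averaged energy density exactly when $\xi<\frac14$. This range includes conformal coupling. It may be compared with the result of Fewster and Osterbrink \cite{FO2008} that the massless field in four dimensions with $\xi>0$ satisfies no state-independent QEI.

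Several ideas in the proof have precedents. Helfer \cite{Hel1999} proposed that quantum inequalities should follow from classical positivity. Lower bounds and ground state energies of quadratic Hamiltonians on a fixed Fock space are treated in \cite{NNS2016,Der2017}. Here we must handle all Hadamard states at once, and forms with no strict positivity. We do so by splitting the trace as in the proofs of QEIs \cite{Few2000,FS2008,San2024}, but with an optimal splitting, which we estimate by the Powers--St{\o}rmer inequality \cite{PS1970} as in quantum state discrimination \cite{Aud2007}. Logarithmic integrals like the one in (\ref{eq:optimal}) are familiar from the free energy of an oscillator coupled to a heat bath \cite{FLO1985}. Our classical arguments use standard methods from the control theory of waves \cite{RT1974,Ral1982,BLR1992}.

In Section \ref{sec:forms} we compute the infimum of a classically positive quadratic form over all Hadamard states. Section \ref{sec:optimal} contains the main theorem, which uses a self-adjointness result from Appendix \ref{app:ESA}. We study the constant $C_f$ at minimal coupling in Section \ref{sec:minimal} and at non-minimal coupling in Section \ref{sec:nonminimal}. Section \ref{sec:discussion} discusses what remains open.

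\section{On positive quadratic forms}\label{sec:forms}

Let $(M,g)$ be a connected, oriented and time-oriented globally hyperbolic Lorentzian manifold of dimension $d\ge2$ and signature $(+,-,\ldots,-)$. We identify functions with distributions using the metric volume form. Let $P=\Box+m^2+\xi R$ with $m\ge0$ and $\xi\in\R$, let $E^-$ and $E^+$ be its advanced and retarded fundamental solutions and put $E=E^--E^+$. We write $\cS$ for the Fr\'echet space of all real smooth solutions of $P\varphi=0$, $\cS_\C$ for its complexification and $\varphi(f)$ for the pairing with $f\in\cE'(M)$.

Hadamard states are understood as in \cite{San2024} and need not be quasi-free. The two-point distribution $\omega_2$ of such a state is a bisolution of positive type with $\omega_2(x,y)-\omega_2(y,x)=iE(x,y)$ and $WF(\omega_2)\subset\cN^+\times\cN^-$. Here $\cN^\pm$ are the two halves of the bundle of non-zero null covectors, labelled so that the inclusion holds for ground states. Conversely, every distribution with these properties belongs to a quasi-free Hadamard state. The difference of two such distributions is a smooth, real, symmetric bisolution. For these facts see \cite{Rad1996,Ger2019}.

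We begin with a reference state that has a convenient mode expansion.

\begin{lemma}\label{lem:modes}
There are solutions $u_j=\frac1{\sqrt2}(v_{2j-1}+iv_{2j})$, with $v_a\in\cS$, and frequencies $\nu_j\ge1$, with $\sum_j\nu_j^{-2d}<\infty$, such that the following hold. Growth and decay are measured in terms of the frequencies.
\begin{enumerate}[(i)]
\item Every continuous seminorm of $u_j$ grows at most polynomially, and $u_j(f)$ decays rapidly for each $f\in C_0^\infty(M)$.
\item For each integer $N\ge0$ the distribution $\omega^{(N)}:=\sum_j\nu_j^{2N}u_j\otimes\bar u_j$ has its wave front set in $\cN^+\times\cN^-$. Moreover $\omega^{(0)}=\omega^0_2$ for a Hadamard state $\omega^0$.
\item If $w$ is a smooth, real, symmetric bisolution and $\cK\subset M$ is compact, then $w=\sum_{a,b}w_{ab}v_a\otimes v_b$ near $\cK\times\cK$, with real, symmetric, rapidly decaying coefficients.
\item For each $f\in\cE'(M)$ there are $f_k\in C_0^\infty(M)$, real if $f$ is real, such that $\varphi(f_k)\to\varphi(f)$ for all $\varphi\in\cS$ and $|u_j(f_k)|\le|u_j(f)|$ for all $j,k$.
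\end{enumerate}
\end{lemma}
\begin{proof*}
Let $\Sigma$ be a smooth Cauchy surface and $g_0$ a complete Riemannian metric on it. Decompose $\Sigma$ into a locally finite family of compact smooth domains $\Sigma_i$, $i\ge1$, with disjoint interiors and Neumann Laplacians $\Delta_i$. By Weyl's law there are $a_i\ge1$ with $\tr(a_i-\Delta_i)^{-d}\le2^{-i}$. Choose a smooth function $W$ with $W\ge a_i$ on $\Sigma_i$, and let $L$ be the Friedrichs extension of $-\Delta_{g_0}+W$. By Neumann bracketing and the min-max principle, $L$ has an orthonormal basis of real eigenfunctions $\psi_j$, with eigenvalues $\nu_j^2\ge1$ and $\sum_j\nu_j^{-2d}\le1$.

By the deformation argument of \cite{FNW1981}, see also \cite{FV2012} Prop.2.4, there is a globally hyperbolic spacetime that agrees with $M$ near one Cauchy surface and with $(\R\times\Sigma,\dd\tau^2-g_0)$ near another. We interpolate the potentials $m^2+\xi R$ and $W$ on it. Cauchy evolution then identifies the solutions of $P$ with those of $\partial_\tau^2-\Delta_{g_0}+W$. This identification is a homeomorphism with finite speed of propagation. It preserves $E$, the class of functionals given by test functions and, by propagation of singularities, the wave front set condition. So it suffices to treat the static equation, for which we take $u_j=(2\nu_j)^{-1/2}e^{-i\nu_j\tau}\psi_j$.

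Statement (i) follows from interior elliptic estimates and integration by parts in $\tau$. In (ii), $\omega^{(N)}$ is a bisolution that is invariant under joint time translations. Hence its wave front set consists of pairs of non-zero null covectors with opposite time components, and the positivity of the $\nu_j$ fixes their orientation. Clearly $\omega^{(0)}$ is of positive type, and it has the correct commutator by completeness of the $\psi_j$.

For (iii) we cut off the Cauchy data of $w$ at $\tau=0$ in both variables, outside a large compact set. This does not change $w$ near $\cK\times\cK$. The new data lie in the domain of every power of $L\otimes L$, so their coefficients in the basis $\psi_j\otimes\psi_k$ decay rapidly.

For (iv) let $\eta\in C_0^\infty(\R)$ be even and non-negative with $\int\eta=1$, and let $f_k'$ be the convolution of $f$ in $\tau$ with $k\eta(k\tau)$. Then $\varphi(f_k')\to\varphi(f)$ and $u_j(f_k')=\hat\eta(\nu_j/k)u_j(f)$, where $|\hat\eta|\le1$. The covectors in $WF(f_k')$ annihilate $\partial_\tau$, so the wave operator is elliptic there. A properly supported microlocal parametrix shows that $f_k'$ is the sum of a test function $f_k$ and the image under the wave operator of a compactly supported distribution. The second term vanishes on solutions. If $f$ is real we replace $f_k$ by its real part.
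\end{proof*}

We fix these modes from now on. By (i) and (ii),
\begin{align}
iEf&=\sum_j\big(\bar u_j(f)u_j-u_j(f)\bar u_j\big)\label{eq:Emodes}
\end{align}
converges in $\cS_\C$ for every test function $f$.

For a real $f\in\cE'(M)$ and a Hadamard state $\omega$ we define $\omega(\phi(f)^2)\in[0,\infty]$ as the infimum of $\liminf_k\omega_2(f_k,f_k)$ over all sequences of real test functions with $\varphi(f_k)\to\varphi(f)$ for all $\varphi\in\cS$.

\begin{lemma}\label{lem:variance}
Let $\omega$ be a Hadamard state and $w=\omega_2-\omega_2^0$. For every $f\in\cE'(M)$,
\begin{align}
\sum_j|u_j(f)|^2+w(f,\bar f)&\ge0\,,\label{eq:pos}
\end{align}
and for real $f$ the left-hand side equals $\omega(\phi(f)^2)$. It is finite if $f\in H^{-1/2}_{\mathrm{comp}}(M)$.
\end{lemma}
\begin{proof*}
For a test function the left-hand side is $\omega_2(f,\bar f)$. Suppose that $f_k\to f$ pointwise on $\cS$. By the Banach--Steinhaus theorem these functionals are equicontinuous and converge uniformly on compact subsets of $\cS_\C$. Hence $w(\cdot,\bar f_k)\to w(\cdot,\bar f)$ in $\cS_\C$, and $w(f_k,\bar f_k)\to w(f,\bar f)$. By Fatou's lemma $\liminf_k\sum_j|u_j(f_k)|^2\ge\sum_j|u_j(f)|^2$, with equality for the sequence in Lemma \ref{lem:modes}(iv). This proves the first two claims.

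The finite sums $\sum\alpha_ju_j$ with $\sum|\alpha_j|^2\le1$ have static Cauchy data that are bounded in the domain of $L^{1/4}$ and in its dual, respectively. By interpolation these data are bounded in $H^{1/2}_{\mathrm{loc}}\oplus H^{-1/2}_{\mathrm{loc}}$. By energy estimates the sums are bounded in $H^{1/2}_{\mathrm{loc}}(M)$, and the last claim follows by duality.
\end{proof*}

Thus $\omega(\phi(f)^2)$ has its usual value for test functions, and in general it is finite for all Hadamard states or for none. In the first case we call $f$ \emph{admissible}.

Now let $q\in\cE'(M^{\times2})$ be real and symmetric, and write $Q(\varphi,\psi)=q(\varphi\otimes\psi)$ and $Q[\varphi]=Q(\varphi,\varphi)$. We write $Q\ge0$ if $Q[\varphi]\ge0$ for all $\varphi\in\cS$. In that case $\cH_Q$ denotes the separable Hilbert space obtained from $\cS_\C$ and $\langle\varphi,\psi\rangle=Q(\bar\varphi,\psi)$ by dividing out null vectors and completing. Complex conjugation extends to $\cH_Q$. We introduce the finite rank operators
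\begin{align}
A_n&:=\sum_{j\le n}|u_j\rangle\langle u_j|\,,&\bar A_n&:=\sum_{j\le n}|\bar u_j\rangle\langle\bar u_j|\,,&K_n&:=A_n-\bar A_n\notag
\end{align}
and let $\Pi_n$ be the spectral projection of $K_n$ for $(-\infty,0)$. Because $\tr K_n=0$,
\begin{align}
e_n(Q):=\tr A_n-\tfrac12\tr|K_n|&=\tr(\Pi_nA_n)+\tr((1-\Pi_n)\bar A_n)\,.\label{eq:en}
\end{align}

\begin{proposition}\label{prop:inf}
If $Q\ge0$, then the infimum over all Hadamard states satisfies
\begin{align}
-\inf_\omega q(\omega_2-\omega_2^0)&=\lim_{n\to\infty}e_n(Q)=\sup_ne_n(Q)\le\sum_{j,k}|Q(u_j,u_k)|\,,\notag
\end{align}
where the value $+\infty$ is allowed. If $Q\not\ge0$, then the infimum is $-\infty$.
\end{proposition}
\begin{proof*}
For $\varphi\in\cS$ and $r>0$, $\omega_2^0+r\varphi\otimes\varphi$ is a Hadamard two-point distribution. This proves the last claim. Now assume $Q\ge0$ and call the infimum $I$.

We first show that $I\le-e_n(Q)$. Let $\sigma$ be the direct sum of $n$ copies of $\left(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\right)$ and let $\Gamma$ be the Gram matrix of $v_1,\ldots,v_{2n}$ in $\cH_Q$. Then $\sum_{j\le n}u_j\otimes\bar u_j=\frac12\sum_{a,b}(1+\sigma)_{ab}v_a\otimes v_b$ and $K_n=\sum_{a,b}\sigma_{ab}|v_a\rangle\langle v_b|$, so
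\begin{align}
e_n(Q)&=\tfrac12\tr\Gamma-\tfrac12\tr|\Gamma^{1/2}\sigma\Gamma^{1/2}|\,.\label{eq:gram}
\end{align}
For $\epsilon>0$ put $\Gamma_\epsilon=\Gamma+\epsilon$ and $\gamma=\Gamma_\epsilon^{-1/2}|\Gamma_\epsilon^{1/2}\sigma\Gamma_\epsilon^{1/2}|\Gamma_\epsilon^{-1/2}$. This is a real positive matrix with $\gamma+\sigma\ge0$. Therefore $\omega_2=\omega_2^0+\frac12\sum_{a,b}(\gamma-1)_{ab}v_a\otimes v_b$ is a Hadamard two-point distribution, and
\begin{align}
q(\omega_2-\omega_2^0)&=\tfrac12\tr(\gamma\Gamma)-\tfrac12\tr\Gamma\le\tfrac12\tr|\Gamma_\epsilon^{1/2}\sigma\Gamma_\epsilon^{1/2}|-\tfrac12\tr\Gamma\,.\notag
\end{align}
The right-hand side tends to $-e_n(Q)$ as $\epsilon\to0$.

Next we show that $I\ge-e$, where $e=\liminf_n e_n(Q)$. Pass to a subsequence along which $e_n(Q)\to e$ and $\Pi_n$ converges weakly to an operator $\Pi$ with $0\le\Pi\le1$. By (\ref{eq:en}) and Fatou's lemma,
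\begin{align}
\sum_j\big(\langle u_j,\Pi u_j\rangle+\langle\bar u_j,(1-\Pi)\bar u_j\rangle\big)&\le e\,.\label{eq:Pi}
\end{align}
Let $\omega$ be any Hadamard state and $w=\omega_2-\omega_2^0$. Choose a compact set $\cK$ such that $\cK\times\cK$ contains $\supp q$ in its interior, and expand $w$ as in Lemma \ref{lem:modes}(iii). The series $X=\sum_{a,b}w_{ab}|v_a\rangle\langle v_b|$ converges in trace norm on $\cH_Q$, and $\tr X=q(w)$. For $y\in\cH_Q$ the functional $\langle y,\cdot\rangle$ on $\cS_\C$ is bounded by a $C^l(\cK)$ seminorm. By the Hahn--Banach theorem it is given by a distribution $f_y$ supported in $\cK$, and then $\langle y,Xy\rangle=w(f_y,\bar f_y)=w(\bar f_y,f_y)$. Applying (\ref{eq:pos}) to $f_y$ and to $\bar f_y$ gives
\begin{align}
\langle y,Xy\rangle&\ge-\sum_j|\langle y,u_j\rangle|^2\,,&\langle y,Xy\rangle&\ge-\sum_j|\langle y,\bar u_j\rangle|^2\,.\notag
\end{align}
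Let $\{y_i\}$ be an orthonormal basis. We use the first inequality for $y=\Pi^{1/2}y_i$ and the second for $y=(1-\Pi)^{1/2}y_i$, and sum over $i$. By (\ref{eq:Pi}) we get $q(w)=\tr(\Pi X)+\tr((1-\Pi)X)\ge-e$. Altogether $\sup_ne_n(Q)\le-I\le\liminf_n e_n(Q)$, which proves both equalities.

Finally, the Powers--St{\o}rmer inequality (\cite{PS1970} Lemma 4.1) states that $\tr(A^{1/2}-B^{1/2})^2\le\tr|A-B|$ for positive operators. It yields $e_n(Q)\le\tr(\bar A_n^{1/2}A_n^{1/2})$. Let $\alpha,\alpha':\C^n\to\cH_Q$ map the standard basis to the $u_j$ and the $\bar u_j$, respectively. Polar decomposition gives $A_n^{1/2}=\alpha U^*$ and $\bar A_n^{1/2}=U'\alpha'^*$ with partial isometries $U,U'$. So $e_n(Q)$ is at most the trace norm of the matrix $\alpha'^*\alpha$, whose entries are $Q(u_j,u_k)$.
\end{proof*}

\begin{theorem}\label{thm:criterion}
Suppose that the real symmetric distribution $q$ is the sum of an element of $C_0^\infty(M^{\times2})$ and the kernel of a differential operator with compactly supported smooth coefficients. Then $q(\omega_2-\omega_2^0)$ is bounded from below on the Hadamard states if and only if $Q\ge0$.
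\end{theorem}
\begin{proof*}
By Proposition \ref{prop:inf} it suffices to show that $|Q(u_j,u_k)|\le C_N\nu_j^{-N}\nu_k^{-N}$ for all $N$. For the smooth term this holds because $\{\nu_j^Nu_j\}$ is bounded, hence equicontinuous, in $\mathcal D'(M)$.

By a partition of unity, the other term is a finite sum of expressions $\int(\chi_1u_j)\,\partial^\alpha(\chi_2u_k)\,\dd x$ with real test functions $\chi_i$, in charts where $\partial_0$ is timelike. We may assume that $p_0>0$ on $\cN^+$. For $\chi=\chi_i$ we have
\begin{align}
\nu_j^{2N}|\widehat{\chi u_j}(p)|^2&\le[(\chi\otimes\chi)\omega^{(N)}]\hat{\ }(p,-p)\,.\notag
\end{align}
The right-hand side is independent of $j$ and polynomially bounded. By Lemma \ref{lem:modes}(ii) and \cite{Hor} Prop.8.1.3 it decays rapidly on the closed cone $p_0\le0$. Parseval's formula expresses our integral as a multiple of $\int\widehat{\chi_1u_j}(-p)\,p^\alpha\,\widehat{\chi_2u_k}(p)\,\dd p$. For every $p$, one of $\pm p$ lies in that cone, so the estimate follows.
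\end{proof*}

\section{Optimal bounds on smeared free scalar fields}\label{sec:optimal}

With the curvature conventions of \cite{FO2008}, the stress tensor of $\varphi\in\cS$ is
\begin{align}
T_{\mu\nu}[\varphi]&=\nabla_\mu\varphi\nabla_\nu\varphi-\tfrac12g_{\mu\nu}(\nabla^\lambda\varphi\nabla_\lambda\varphi-m^2\varphi^2)+\xi(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu-G_{\mu\nu})\varphi^2\,.\notag
\end{align}
Fix a real, smooth, compactly supported symmetric tensor $h^{\mu\nu}$. Integration by parts gives
\begin{align}
Q[\varphi]:=\int_MT_{\mu\nu}[\varphi]h^{\mu\nu}&=\int_M\varphi\,q\varphi\,,\notag
\end{align}
where $q$ is a real, formally self-adjoint differential operator of order at most two with compactly supported coefficients. We also write $q$ for its kernel. The only property of $T:=T^{\mathrm{ren}}_{\mu\nu}(h^{\mu\nu})$ that we need is the point-splitting identity
\begin{align}
\omega(T)-\omega^0(T)&=q(\omega_2-\omega_2^0)\,,\notag
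\end{align}
which holds for any choice of renormalization constants \cite{HW2005}. We put $c_0:=-\inf_\omega\omega(T)$. By Theorem \ref{thm:criterion}, $c_0$ is finite exactly when $Q\ge0$. In that case we define $C_f$ and $C_f(s)$ by (\ref{eq:Cf}), and otherwise we set $C_f=\infty$.

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $f\in\cE'(M)$ be real and admissible, $C>0$ and $c\in\R$. Then
\begin{align}
\omega(\phi(f)^2)&\le C(\omega(T)+c)\notag
\end{align}
holds for all Hadamard states $\omega$ if and only if $C\ge C_f$ and
\begin{align}
c&\ge c_0+\frac1\pi\int_0^\infty\log\frac{C}{C-C_f+C_f(s)}\,\dd s\,.\notag
\end{align}
Whenever $C\ge C_f$, both terms on the right-hand side are finite.
\end{theorem}
\begin{proof*}
Put $\lambda=C^{-1}$ and $q_\lambda=q-\lambda f\otimes f$, with quadratic form $Q_\lambda$. By Lemma \ref{lem:variance},
\begin{align}
\omega(T)-\lambda\omega(\phi(f)^2)&=\omega^0(T)-\lambda\sum_j|u_j(f)|^2+q_\lambda(\omega_2-\omega_2^0)\,.\label{eq:difference}
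\end{align}
If $C<C_f$, then $Q_\lambda\not\ge0$ and (\ref{eq:difference}) is unbounded from below by Proposition \ref{prop:inf}. So let $C\ge C_f$. Then $Q\ge0$, and $b:=\sup_ne_n(Q)$ is finite by Proposition \ref{prop:inf} and Theorem \ref{thm:criterion}. If $C_f=0$, then $f$ vanishes on solutions and the claim is trivial, so we assume $C_f>0$.

\emph{Step 1: reduction to finitely many modes.} By the Riesz lemma there is a real vector $z\in\cH_Q$ with $\varphi(f)=\langle z,\varphi\rangle$ and $\|z\|^2=C_f$. With $S=(1-\lambda|z\rangle\langle z|)^{1/2}$ we have $Q_\lambda(\bar\varphi,\psi)=\langle S\varphi,S\psi\rangle$. By (\ref{eq:gram}), $e_n$ depends only on a Gram matrix, so we may compute $e_n(Q_\lambda)$ in $\cH_Q$ from the vectors $Su_j$. This gives
\begin{align}
e_n(Q_\lambda)&=e_n(Q)-\lambda\sum_{j\le n}|u_j(f)|^2+I_n\,,&I_n&:=\tfrac12\tr|K_n|-\tfrac12\tr|SK_nS|\,.\notag
\end{align}
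We apply Proposition \ref{prop:inf} to $Q$ and to $Q_\lambda$. It shows that the infimum of (\ref{eq:difference}) is $-c_0-\lim_nI_n$. It remains to compute this limit.

Let $\mu_n$ be the spectral measure of $K_n$ in the vector $z$. It has mass $C_f$, and it is even, because conjugation fixes $z$ and changes the sign of $K_n$. Hence
\begin{align}
G_n(s):=\langle z,iK_n(s+iK_n)^{-1}z\rangle&=\int\frac{x^2}{x^2+s^2}\,\dd\mu_n(x)\,.\notag
\end{align}
Since $S^2$ is a rank one perturbation of the identity,
\begin{align}
\det(1+is^{-1}SK_nS)&=\det(1+is^{-1}K_nS^2)=(1-\lambda G_n(s))\det(1+is^{-1}K_n)\,.\notag
\end{align}
The identity $|x|=\frac2\pi\int_0^\infty\log|1+ix/s|\,\dd s$, applied to the eigenvalues, now yields
\begin{align}
I_n&=-\frac1\pi\int_0^\infty\log(1-\lambda G_n(s))\,\dd s\,.\label{eq:In}
\end{align}

\emph{Step 2: the limit of the integrand.} By Proposition \ref{prop:ESA}, $iEq$ is essentially self-adjoint on the image of $\cS_\C$ in $\cH_Q$. Let $K$ be its closure. For $\varphi\in\cS_\C$ we have $\langle u_j,\varphi\rangle=\bar u_j(q\varphi)$ and $\langle\bar u_j,\varphi\rangle=u_j(q\varphi)$, so $K_n\varphi\to K\varphi$ by (\ref{eq:Emodes}). Convergence on a core implies strong resolvent convergence (\cite{RS1980} Thm.VIII.25), and therefore
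\begin{align}
G_n(s)&\to C_f-\langle z,(1+s^{-2}K^2)^{-1}z\rangle\,.\notag
\end{align}
The last inner product is the squared norm of the functional $\langle z,\cdot\rangle$ with respect to the graph norm $(\|\varphi\|^2+s^{-2}\|K\varphi\|^2)^{1/2}$. We may compute it on the core $\cS_\C$, and by reality on $\cS$, so it equals $C_f(s)$. Thus $1-\lambda G_n(s)\to(C-C_f+C_f(s))/C$ for every $s>0$.

\emph{Step 3: uniform integrability.} We claim that
\begin{align}
M_1:=\sup_n\int|x|\,\dd\mu_n&<\infty\,,&\lim_{r\to\infty}\sup_n\int_{|x|>r}|x|\,\dd\mu_n&=0\,.\label{eq:UI}
\end{align}
For $r\ge0$ let $y=1_{(r,\infty)}(K_n)z$ and $a=\int_{x>r}x\,\dd\mu_n=\langle z,K_ny\rangle=\langle y,K_ny\rangle$. Since $\Pi_ny=0$, Equation (\ref{eq:en}) gives $\langle y,\bar A_ny\rangle\le b\|y\|^2$, and hence $\langle y,A_ny\rangle\le a+b\|y\|^2$. In
\begin{align}
a&=\sum_{j\le n}\big(u_j(f)\langle u_j,y\rangle-\bar u_j(f)\langle\bar u_j,y\rangle\big)\notag
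\end{align}
we separate the terms with $j\le l$ and apply the Cauchy--Schwarz inequality to the others. With $B_l=2\sum_{j\le l}|u_j(f)|\,\|u_j\|$ and $\epsilon_l^2=\sum_{j>l}|u_j(f)|^2$ we find $a\le B_l\|y\|+2\epsilon_l(a+b\|y\|^2)^{1/2}$, and so
\begin{align}
a&\le2B_l\|y\|+b\|y\|^2+4\epsilon_l^2\,.\notag
\end{align}
The case $r=l=0$ gives $M_1\le2bC_f+8\epsilon_0^2$, which is finite because $f$ is admissible. For $r>0$ we then have $\|y\|^2\le M_1/r$. Letting $r\to\infty$ and then $l\to\infty$ proves (\ref{eq:UI}).

\emph{Step 4: the limit of the integral.} We have $G_n(s)\le M_1/(2s)$. For $s_0>\lambda M_1$ it follows that
\begin{align}
0\le-\int_{s_0}^\infty\log(1-\lambda G_n(s))\,\dd s&\le2\lambda\int_{s_0}^\infty G_n(s)\,\dd s=2\lambda\int|x|\arctan\frac{|x|}{s_0}\,\dd\mu_n\,.\notag
\end{align}
By (\ref{eq:UI}) this is bounded in $n$ and tends to zero as $s_0\to\infty$, uniformly in $n$. On $(0,s_0)$ we use $\lambda\le C_f^{-1}$ and Jensen's inequality:
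\begin{align}
1\ge1-\lambda G_n(s)&\ge\int\frac{s^2}{(s+|x|)^2}\frac{\dd\mu_n}{C_f}\ge\frac{s^2}{(s+M_1/C_f)^2}\,.\notag
\end{align}
The logarithm of the right-hand side is integrable on $(0,s_0)$, so dominated convergence applies there. Hence (\ref{eq:In}) converges to a finite limit, which by Step 2 is the integral term in the theorem.
\end{proof*}

For test functions the integral has a simple upper bound.

\begin{corollary}\label{cor:explicit}
If $f$ is a real test function with $C_f<\infty$, then (\ref{eq:explicit}) holds for all Hadamard states.
\end{corollary}
\begin{proof*}
We may assume $C_f>0$ and take $C=C_f$. By (\ref{eq:Emodes}), $K_nz\to iEf$, so $\kappa_n^2:=\|K_nz\|^2/C_f\to Q[Ef]/C_f$. Jensen's inequality in the variable $x^2$ gives $1-G_n(s)/C_f\ge s^2/(s^2+\kappa_n^2)$. Therefore $I_n\le\kappa_n$ by (\ref{eq:In}).
\end{proof*}

\begin{remark}
In the setting of \cite{San2024}, with a unit vector field $t^\mu$, we have $Q[\varphi]\ge\frac12m^2\int F^2\varphi^2$. Hence $C_f\le2m^{-2}\|f\|_{L^2}^2$ and
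\begin{align}
\omega(\phi(f)^2)&\le\frac{2\|f\|_{L^2}^2}{m^2}(\omega(T)+c_0)+\frac{\|f\|_{L^2}}{m}\sqrt{2Q[Ef]}\,.\notag
\end{align}
\end{remark}

\begin{remark}
For a complex test function $f=f_1+if_2$ we can apply Theorem \ref{thm:criterion} to $q-C^{-1}(f_1\otimes f_1+f_2\otimes f_2)$. It shows that $\omega(\phi(f)^*\phi(f))\le C(\omega(T)+c)$ holds for some $c$ if and only if $|\varphi(f)|^2\le CQ[\varphi]$ on $\cS$. The same argument gives the optimal $C$ when $\phi(f)^*\phi(f)$ is replaced by any real smeared quadratic Wick polynomial.
\end{remark}

As in \cite{San2024}, these inequalities become operator bounds in the GNS-representation $(\pi_\omega,\cH_\omega,\Omega)$ of any Hadamard state. Let $f$ be a real test function with $0<C_f<\infty$, and let $\overline T$ be the self-adjoint operator of the closed form of $T$ obtained from the span of the vectors $\pi_\omega(W(f'))\Omega$, where $W(f')$ are the Weyl operators. If $c$ is strictly larger than the threshold in Theorem \ref{thm:main} for $C=C_f$, then
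\begin{align}
\big\|\phi_\omega(f)(\overline T+c)^{-1/2}\big\|&=\sqrt{C_f}\,.\notag
\end{align}
The theorem gives the upper bound. For the lower bound, note that any $\varphi\in\cS$ agrees near $\supp f\cup\supp h$ with $Ef'$ for some real test function $f'$. In the vectors $\pi_\omega(W(rf'))\Omega$ the expectation values of $\phi(f)^2$ and $T$ are $r^2\varphi(f)^2+O(r)$ and $r^2Q[\varphi]+O(r)$. So the constant $C_f$ is optimal in each representation separately.

\section{The classical constant at minimal coupling}\label{sec:minimal}

In this section $\xi=0$ and $h^{\mu\nu}=\rho t^\mu t^\nu$, where $t^\mu$ is a smooth timelike vector field and $\rho\in C_0^\infty(M)$ is non-negative. We do not assume that $\rho$ has a smooth square root. The energy density $\varepsilon[\varphi]=T_{\mu\nu}[\varphi]t^\mu t^\nu$ is locally comparable to $|\dd\varphi|^2+m^2\varphi^2$, where the norm is taken in an auxiliary Riemannian metric. In particular $Q\ge0$.

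We put $O=\{\rho>0\}$. For any set $S\subset M$, the domain of dependence $D(S)$ consists of the points $x$ such that every inextendible, locally Lipschitz causal curve through $x$ meets $S$. We fix a smooth Cauchy temporal function $\tau:M\to\R$ \cite{BS2005} and write $J=J^+\cup J^-$.

\begin{theorem}\label{thm:sufficient}
Let $f\in H^{-1/2}_{\mathrm{comp}}(M)$ be real.
\begin{enumerate}[(i)]
\item If $m>0$ and $\supp f\subset D(O)$, then (\ref{eq:bound}) holds for some $C,c$.
\item If $m=0$ and $\supp f$ lies in a connected subset of $D(O)$, then (\ref{eq:bound}) holds for some $C,c$ if and only if $\int f=0$.
\end{enumerate}
\end{theorem}
\begin{proof*}
Let $\cC$ be the set of points with a neighbourhood $U$ such that $\int_U\varepsilon[\varphi]\le C_UQ[\varphi]$ on $\cS$ for some constant $C_U$. It is open and contains $O$. We will show that $D(O)\subset\cC$.

Suppose that $a\ne\tau(x)$ and that the compact set $J(x)\cap\{\tau=a\}$ lies in $\cC$. Choose a neighbourhood $V$ of this set with compact closure in $\cC$. For a small neighbourhood $U$ of $x$ and all $a'$ near $a$ we have $J(\overline U)\cap\{\tau=a'\}\subset V$. The standard energy inequality bounds $\int_U\varepsilon[\varphi]$ by a constant times the integral of $\varepsilon[\varphi]$ over $V\cap\{\tau=a'\}$, uniformly in $a'$. It uses only conservation and the dominant energy condition (\cite{HE1973} Sec.4.3), so it also holds for $m=0$. Integrating over $a'$ shows that $x\in\cC$.

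Now let $x\notin\cC$. By what we just proved, each level set of $\tau$ contains a point outside $\cC$ that is causally related to $x$. By iteration we find, for each $n$, an inextendible causal curve through $x$ that lies outside $\cC$ at all times in $\tau(x)+\frac1n\mathbb Z$. Parametrised by $\tau$, these curves are locally uniformly Lipschitz. A subsequence converges to an inextendible causal curve through $x$ in the closed set $M\setminus\cC\subset M\setminus O$. Thus $x\notin D(O)$.

If $m>0$, then $Q$ dominates the squared $H^1$ norm near $\supp f$, so $C_f<\infty$. If $m=0$, choose a connected, relatively compact smooth domain $U$ with $\supp f\subset U$ and $\overline U\subset\cC$. When $\int f=0$, the Poincar\'e inequality on $U$ gives $C_f<\infty$. When $\int f\ne0$, the constant solution gives $C_f=\infty$. As $f$ is admissible by Lemma \ref{lem:variance}, Theorem \ref{thm:main} completes the proof.
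\end{proof*}

Part (i) contains Theorem 3.1 of \cite{San2024}, and part (ii) answers the question about the massless field raised there. Null geodesics provide a condition in the opposite direction.

\begin{theorem}\label{thm:necessary}
Let $U\subset M$ be open and suppose that for each real $f\in C_0^\infty(U)$ the bound (\ref{eq:bound}) holds for some $C,c$. Then every inextendible null geodesic that meets $U$ contains a point where $\rho$ does not vanish to infinite order.
\end{theorem}
\begin{proof*}
Let $\gamma$ be such a geodesic through $x\in U$, and let $\cK\subset U$ be a compact neighbourhood of $x$. By Theorem \ref{thm:main}, $C_f<\infty$ for all real $f\in C_0^\infty(U)$. The Banach--Steinhaus theorem then gives $l$ and $C'$ such that
\begin{align}
|\varphi(f)|&\le C'\|f\|_{C^l}\,Q(\bar\varphi,\varphi)^{1/2}\label{eq:BS}
\end{align}
for all $\varphi\in\cS_\C$ and all test functions $f$ supported in $\cK$.

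Fix $N>l+d$ and a slab $\{|\tau|\le a\}$ that contains $\cK\cup\supp\rho$ in its interior. On this slab there are Gaussian beams $\beta_k=e^{ik\theta}\sum_{j=0}^{N'}k^{-j}a_j$, with $k\to\infty$, that have the following properties (\cite{Ral1982}, \cite{FeO2022} Sec.4). The smooth amplitudes $a_j$ are supported in a compact tube around $\gamma$, and $a_0\ne0$ on $\gamma$. On the tube, $\mathrm{Im}\,\theta$ is comparable to $\dist(\cdot,\gamma)^2$. Finally, $\|P\beta_k\|_{L^2}=O(k^{-N})$. By the energy estimate there are $\varphi_k\in\cS_\C$ with $\|\varphi_k-\beta_k\|_{H^1}=O(k^{-N})$ on the slab.

Suppose that $\rho$ vanishes to infinite order along $\gamma$. Then $\rho=O(\dist(\cdot,\gamma)^n)$ for every $n$, so $Q(\bar\varphi_k,\varphi_k)^{1/2}=O(k^{-N})$. Take $f_k=\chi\bar\beta_k$, where $\chi\ge0$ is a test function supported in $\cK$ with $\chi(x)=1$. For large $k$ the left-hand side of (\ref{eq:BS}) is at least a positive multiple of $k^{-(d-1)/2}$, whereas the right-hand side is $O(k^{l-N})$. This is a contradiction.
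\end{proof*}

The two conditions coincide for a natural class of weights. It includes, for example, every weight in Minkowski space that is positive exactly on a double cone.

\begin{corollary}\label{cor:exact}
Let $m>0$ and let $S$ be an open subset of a smooth spacelike Cauchy surface $\Sigma$, such that $S\subset O\subset D(S)$ and $\Sigma\setminus S$ has no compact connected component. Let $U\subset M$ be open. Then every real $f\in C_0^\infty(U)$ satisfies (\ref{eq:bound}) for some $C,c$ if and only if $U\subset D(S)$.
\end{corollary}
\begin{proof*}
Sufficiency follows from Theorem \ref{thm:sufficient}, because $D(S)\subset D(O)$. Conversely, let $x\in U$ and suppose that a null geodesic through $x$ meets $\Sigma$ at $p\notin S$. The open set $I^+(p)\cup I^-(p)$ is disjoint from $D(S)$, so $\rho$ vanishes on it. Its closure contains the geodesic, which contradicts Theorem \ref{thm:necessary}. Hence all null geodesics through $x$ meet $S$.

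The set $B=J(x)\cap\Sigma$ is compact. Each of its boundary points in $\Sigma$ lies on a null geodesic through $x$, and therefore in $S$. So $B\setminus S$ is compact and open in $\Sigma\setminus S$. If it were non-empty, it would contain a compact component of $\Sigma\setminus S$. Thus $B\subset S$, i.e. $x\in D(S)$.
\end{proof*}

On a spatially compact spacetime, a local average can control the field everywhere. The following argument is the one used for the geometric control condition in \cite{RT1974,BLR1992}.

\begin{theorem}\label{thm:compact}
Suppose that $M$ has compact Cauchy surfaces and that every inextendible null geodesic meets $O$. Then $\cS_0=\{\varphi\in\cS\mid Q[\varphi]=0\}$ is finite dimensional. A real $f\in H^{-1/2}_{\mathrm{comp}}(M)$ satisfies (\ref{eq:bound}) for some $C,c$ if and only if $\varphi(f)=0$ for all $\varphi\in\cS_0$.
\end{theorem}
\begin{proof*}
Let $\mathcal X^r$ be the Hilbert space of real solutions with Cauchy data in $H^r\oplus H^{r-1}$. The $\varphi\in\mathcal X^0$ that lie in $H^1_{\mathrm{loc}}(O)$ and have $Q[\varphi]<\infty$ form a Hilbert space with squared norm $\|\varphi\|_{\mathcal X^0}^2+Q[\varphi]$. By ellipticity and propagation of Sobolev regularity (\cite{Hor} Thm.26.1.4) each of them lies in $H^1_{\mathrm{loc}}(M)$, and hence in $\mathcal X^1$. The open mapping theorem gives
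\begin{align}
\|\varphi\|_{\mathcal X^1}^2&\le C'\big(Q[\varphi]+\|\varphi\|_{\mathcal X^0}^2\big)\,.\notag
\end{align}
The embedding $\mathcal X^1\subset\mathcal X^0$ is compact. Therefore the null space of $Q$ in $\mathcal X^1$ is finite dimensional, and $Q$ dominates the squared distance to it. Its elements are locally constant on $O$, hence smooth on $M$ by propagation of singularities, so this null space is $\cS_0$. As $f$ is continuous on $\mathcal X^1$, we have $C_f<\infty$ exactly when $f$ annihilates $\cS_0$. Now apply Theorem \ref{thm:main}.
\end{proof*}

\section{Non-minimal coupling in Minkowski space}\label{sec:nonminimal}

Theorem \ref{thm:main} does not require the classical energy density to be pointwise positive. In Minkowski space, with inertial coordinates and the spatial Laplacian $\Delta$, we have
\begin{align}
T_{00}[\varphi]&=\tfrac12\big((\partial_0\varphi)^2+|\nabla\varphi|^2+m^2\varphi^2\big)-\xi\Delta(\varphi^2)\,.\notag
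\end{align}
Fix an even $\zeta\in C_0^\infty(\R)$ that is positive on $(-1,1)$, vanishes elsewhere, equals one on $[-\frac12,\frac12]$ and equals $\exp(-1/(1-|x|))$ for $|x|<1$ close to one. We put $F_r(x)=\prod_{\mu=0}^{d-1}\zeta(x^\mu/r)$.

\begin{theorem}\label{thm:nonminimal}
Let $m>0$ and $T=T^{\mathrm{ren}}_{00}(\rho)$ in Minkowski space of dimension $d\ge2$.
\begin{enumerate}[(i)]
\item If $\xi<\frac14$ and $\rho=F_r^2$ with $r$ sufficiently large, then every real $f\in H^{-1/2}_{\mathrm{comp}}$ supported in $(-r,r)^d$ satisfies (\ref{eq:bound}) for some $C,c$. In particular, $T$ satisfies a state-independent QEI.
\item If $\xi\ge\frac14$, then (\ref{eq:bound}) fails for every non-zero test function $\rho\ge0$, even for $f=0$.
\end{enumerate}
\end{theorem}
\begin{proof*}
For (ii) take $\varphi=e^{\kappa x^1}\cosh x^0$ with $\kappa^2=m^2+1$. This is a solution, and
\begin{align}
T_{00}[\varphi]&=e^{2\kappa x^1}\big((1-4\xi)\kappa^2\cosh^2x^0-\tfrac12\big)<0\notag
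\end{align}
everywhere. So $Q\not\ge0$.

For (i) we need an inequality of Hardy type. If $A>\max(0,4B)$, then there are $\epsilon,\beta>0$ such that
\begin{align}
\int\big(A\zeta^2(u')^2-B(\zeta^2)''u^2\big)&\ge\epsilon\int\zeta^2(u')^2-\beta\int\zeta^2u^2\label{eq:hardy}
\end{align}
for all real $u\in C^\infty(\R)$. To see this, choose $\epsilon$ with $A':=A-\epsilon>\max(0,4B)$. Integration by parts gives $\int\zeta^2(u')^2=\int((\zeta u)')^2+\int\zeta\zeta''u^2$. It therefore suffices that $A'\zeta\zeta''-B(\zeta^2)''\ge-\beta\zeta^2$. As $|x|$ increases to $1$, the left-hand side equals $(A'-4B+o(1))(1-|x|)^{-4}\zeta^2$, which is positive. On compact subsets of $(-1,1)$ the inequality holds for large $\beta$. This proves (\ref{eq:hardy}).

Solutions satisfy $\frac12\Box(\varphi^2)=(\partial_0\varphi)^2-|\nabla\varphi|^2-m^2\varphi^2$. For any $\alpha\in\R$ we can therefore write
\begin{align}
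T_{00}[\varphi]&=(1-\alpha)(\partial_0\varphi)^2-\big(\tfrac14-\tfrac\alpha2\big)\partial_0^2(\varphi^2)+\alpha|\nabla\varphi|^2-\big(\xi-\tfrac14+\tfrac\alpha2\big)\Delta(\varphi^2)+\alpha m^2\varphi^2\,.\notag
\end{align}
Choose $0<\alpha<\min(1,1-4\xi)$. Then both pairs $(A,B)=(1-\alpha,\frac14-\frac\alpha2)$ and $(A,B)=(\alpha,\xi-\frac14+\frac\alpha2)$ satisfy $A>\max(0,4B)$. We multiply by $F_r^2$, integrate by parts and apply the rescaled inequality (\ref{eq:hardy}) in each coordinate. With $\epsilon,\beta$ independent of $r$ we obtain
\begin{align}
Q[\varphi]&\ge\epsilon\sum_\mu\int F_r^2(\partial_\mu\varphi)^2+(\alpha m^2-d\beta r^{-2})\int F_r^2\varphi^2\,.\notag
\end{align}
For large $r$ this dominates the squared $H^1$ norm on compact subsets of $(-r,r)^d$. Hence $C_f<\infty$, and Theorem \ref{thm:main} applies.
\end{proof*}

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:main} describes all linear stress tensor bounds on the square of a smeared free scalar field. We end with three comments on its scope.

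Firstly, the only non-classical quantity in (\ref{eq:optimal}) is $c_0$, which does not involve $f$ and absorbs the renormalization freedom. Proposition \ref{prop:inf} expresses it as a limit, and any known QEI bounds it from above. The remaining quantities are local. Indeed, let $N$ be a causally convex open neighbourhood of $\supp f\cup\supp h$. Every solution on $N$ agrees near these supports with a solution on $M$, and $E$ restricts to the corresponding operator on $N$. So $C_f$ and $C_f(s)$ depend only on the geometry of $N$.

Secondly, we have not found a geometric description of the condition $C_f<\infty$ for every weight $\rho$. In general Theorems \ref{thm:sufficient} and \ref{thm:necessary} leave a gap, and the domain of dependence is not always the answer. For example, on the Einstein universe $\R\times S^3$ of unit radius, with $m=1$ and $\xi=0$, all solutions are $2\pi$-periodic in time. The bound then also holds for $f$ supported in any translate of $O$ by a period, however small $O$ may be.

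Finally, we have only considered the first power of the stress tensor and free fields. We do not address the conjecture in \cite{San2024} on pointwise fields and higher powers of $T$. For interacting theories, it would be interesting to know whether some analogue of the comparison with the classical theory survives.

\appendix

\section{Self-adjointness of the classical flow}\label{app:ESA}

Up to a constant factor, $Eq$ is the Hamiltonian vector field of $Q$. We show here that it generates a unitary group on $\cH_Q$. The proof is a version of Egorov's theorem. For related one-particle results on Wick squares without derivatives see \cite{San2012}.

\begin{proposition}\label{prop:ESA}
Let $q$ be a real, formally self-adjoint differential operator of order at most two with compactly supported smooth coefficients, such that $Q\ge0$. Then $iEq$ defines an essentially self-adjoint operator on the image of $\cS_\C$ in $\cH_Q$.
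\end{proposition}
\begin{proof*}
By the antisymmetry of $E$ we have $\langle\varphi,iEq\psi\rangle=iE(q\bar\varphi,q\psi)=\langle iEq\varphi,\psi\rangle$. So $iEq$ maps null vectors to null vectors and is symmetric. It suffices to show that $(Eq+s)\cS_\C$ is dense in $\cH_Q$ for all real $s$ with $|s|$ large.

By \cite{BS2005} we may write $M=\R\times\Sigma$ and $g=\beta(\dd\tau^2-g_\tau)$ with $\beta>0$, where the coefficients of $q$ are supported in $0<\tau<1$. Let $\cK$ be a compact neighbourhood of their support in this slab. The compact set $J(\cK)\cap\{0\le\tau\le1\}$ lies in $[0,1]\times\Sigma_0$ for a relatively compact smooth domain $\Sigma_0$. Embed a neighbourhood of $\overline{\Sigma_0}$ in a closed manifold and extend $\beta$, $g_\tau$ and the potential. By finite speed of propagation this changes neither the restrictions of solutions to $\cK$ nor the action of $Eq$ on them. We may therefore assume that $\Sigma$ is closed.

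All operators below are smooth families of classical pseudodifferential operators on $\Sigma$, indexed by $\tau\in[0,1]$. Let $\Lambda=(1-\Delta_{g_\tau})^{1/2}$, with principal symbol $\ell>0$. To a function $\varphi$ we associate $\Phi=(\Phi_+,\Phi_-)$ with $\Phi_\pm=\partial_\tau\varphi\pm i\Lambda\varphi$. The equation $P\varphi=j$ becomes
\begin{align}
\partial_\tau\Phi&=\cL\Phi+\beta j\,(1,1)\,,&\cL&=\mathrm{diag}(i\Lambda,-i\Lambda)+\cL_0\,,\notag
\end{align}
with $\cL_0$ of order zero. For a solution $\varphi$ we can eliminate $\partial_\tau^2\varphi$ and write $\beta q\varphi\,(1,1)=Z\Phi$. Here $Z$ is a $2\times2$ matrix of order one that vanishes near $\tau=0$ and $\tau=1$. Its principal symbol $\sigma(Z)$ is purely imaginary, because $q$ is real and, to leading order, $\partial_\tau$ and $\partial_k$ act on the two components of $\varphi=(2i\Lambda)^{-1}(\Phi_+-\Phi_-)$ as $\pm i\ell$ and $ip_k$. The vector $\Psi$ associated with $E^+q\varphi$ solves $\partial_\tau\Psi=\cL\Psi+Z\Phi$ with $\Psi(0)=0$.

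We construct $Y=Y_1+Y_0$ with $Y(0)=0$ such that $\partial_\tau Y-[\cL,Y]-Z$ has order zero. Let $Y_1$ be diagonal and of order one, with principal symbols $y_\pm$ that solve
\begin{align}
\partial_\tau y_\pm&=\pm\{\ell,y_\pm\}+\sigma(Z)_{\pm\pm}\,,&y_\pm|_{\tau=0}&=0\,.\notag
\end{align}
These transport equations have real coefficients, so the $y_\pm$ are purely imaginary. They remove the diagonal terms of order one, since $[\sigma(\cL_0),\sigma(Y_1)]$ is off-diagonal. To remove the other terms we take $Y_0$ off-diagonal and of order zero, with
\begin{align}
\pm2i\ell\,\sigma(Y_0)_{\pm\mp}&=-\big(\sigma(Z)+[\sigma(\cL_0),\sigma(Y_1)]\big)_{\pm\mp}\,.\notag
\end{align}
Then $\Xi=\Psi-Y\Phi$ vanishes at $\tau=0$, and $\partial_\tau\Xi-\cL\Xi$ is an operator of order zero applied to $\Phi$. The energy estimates for $\partial_\tau-\cL$ give $\|\Xi(1)\|_{H^r}\le C_r\|\Phi(1)\|_{H^r}$ for every $r$.

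Near $\tau=1$ we have $Eq\varphi=-E^+q\varphi$. In terms of the data $\Phi(1)$ it follows that $Eq=-Y_1(1)+B$, where $B$ is bounded on every $H^r(\Sigma,\C^2)$. A diagonal first order operator with imaginary principal symbol generates a strongly continuous group on $H^1$ (\cite{Hor} Thm.23.1.2), and so does its bounded perturbation $Eq$. Hence, for large $|s|$ and any smooth data $\Theta$, there is a $\Phi\in H^1$ with $(Eq+s)\Phi=\Theta$. Choose smooth $\Phi_k\to\Phi$ in $H^1$. Then $(Eq+s)\Phi_k\to\Theta$ in $L^2$. The $L^2$ norm of the data controls the $H^1$ norm of the solution on the slab, and therefore its norm in $\cH_Q$. This proves the density.
\end{proof*}

\begin{thebibliography}{99}

\bibitem{Aud2007} K.M.R. Audenaert et al., \emph{Discriminating states: the quantum Chernoff bound}, Phys. Rev. Lett. \textbf{98} (2007), 160501.

\bibitem{BLR1992} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. \textbf{30} (1992), 1024--1065.

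\bibitem{BS2005} A.N. Bernal and M. S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Commun. Math. Phys. \textbf{257} (2005), 43--50.

\bibitem{Der2017} J. Derezi\'nski, \emph{Bosonic quadratic Hamiltonians}, J. Math. Phys. \textbf{58} (2017), 121101.

\bibitem{FeO2022} A. Feizmohammadi and L. Oksanen, \emph{Recovery of zeroth order coefficients in non-linear wave equations}, arXiv:1903.12636.

\bibitem{Few2000} C.J. Fewster, \emph{A general worldline quantum inequality}, Class. Quantum Grav. \textbf{17} (2000), 1897--1911.

\bibitem{FO2008} C.J. Fewster and L.W. Osterbrink, \emph{Quantum energy inequalities for the non-minimally coupled scalar field}, J. Phys. A \textbf{41} (2008), 025402.

\bibitem{FS2008} C.J. Fewster and C.J. Smith, \emph{Absolute quantum energy inequalities in curved spacetime}, Ann. Henri Poincar\'e \textbf{9} (2008), 425--455.

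\bibitem{FV2012} C.J. Fewster and R. Verch, \emph{Dynamical locality and covariance: what makes a physical theory the same in all spacetimes?}, Ann. Henri Poincar\'e \textbf{13} (2012), 1613--1674.

\bibitem{FLO1985} G.W. Ford, J.T. Lewis and R.F. O'Connell, \emph{Quantum oscillator in a blackbody radiation field}, Phys. Rev. Lett. \textbf{55} (1985), 2273--2276.

\bibitem{FH1981} K. Fredenhagen and J. Hertel, \emph{Local algebras of observables and pointlike localized fields}, Commun. Math. Phys. \textbf{80} (1981), 555--561.

\bibitem{FNW1981} S.A. Fulling, F.J. Narcowich and R.M. Wald, \emph{Singularity structure of the two-point function in quantum field theory in curved spacetime, II}, Ann. Phys. \textbf{136} (1981), 243--272.

\bibitem{Ger2019} C. G\'erard, \emph{Microlocal analysis of quantum fields on curved spacetimes}, EMS, Z\"urich (2019).

\bibitem{HE1973} S.W. Hawking and G.F.R. Ellis, \emph{The large scale structure of space-time}, Cambridge University Press (1973).

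\bibitem{Hel1999} A.D. Helfer, \emph{The Hamiltonians of linear quantum fields: II. Classically positive Hamiltonians}, arXiv:hep-th/9908012.

\bibitem{HW2005} S. Hollands and R.M. Wald, \emph{Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes}, Rev. Math. Phys. \textbf{17} (2005), 227--312.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I--IV}, Springer, Berlin (1983--1985).

\bibitem{NNS2016} P.T. Nam, M. Napi\'orkowski and J.P. Solovej, \emph{Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations}, J. Funct. Anal. \textbf{270} (2016), 4340--4368.

\bibitem{PS1970} R.T. Powers and E. St{\o}rmer, \emph{Free states of the canonical anticommutation relations}, Commun. Math. Phys. \textbf{16} (1970), 1--33.

\bibitem{Rad1996} M.J. Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Commun. Math. Phys. \textbf{179} (1996), 529--553.

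\bibitem{Ral1982} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, in: Studies in partial differential equations, MAA Stud. Math. \textbf{23} (1982), 206--248.

\bibitem{RT1974} J. Rauch and M. Taylor, \emph{Exponential decay of solutions to hyperbolic equations in bounded domains}, Indiana Univ. Math. J. \textbf{24} (1974), 79--86.

\bibitem{RS1980} M. Reed and B. Simon, \emph{Methods of modern mathematical physics I}, Academic Press, San Diego (1980).

\bibitem{San2012} K. Sanders, \emph{Essential self-adjointness of Wick squares in quasi-free Hadamard representations on curved spacetimes}, J. Math. Phys. \textbf{53} (2012), 042502.

\bibitem{San2024} K. Sanders, \emph{Stress tensor bounds on quantum fields}, Commun. Math. Phys. \textbf{405} (2024), 132; arXiv:2308.15218.

\end{thebibliography}

\end{document}
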